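\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title{Confluence of Birkhoff connection matrices:\\ Stokes data and rational classification of the limit}
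\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\small\tableofcontents}

\begin{abstract}
Roques showed that when Fuchsian difference systems tend to a differential system whose poles have distinct nonzero imaginary parts, their connection matrices yield the local monodromies of the limit. If the limit has irregular singular points, its monodromy does not classify it. We show that for Euler's scheme the connection matrices yield, by linear algebra and a passage to the limit, Stokes data which do determine the rational class of the limit. After a preliminary rational gauge transformation, this applies to poles in any position and of any formal type, with ramification and several levels allowed. For arbitrary deformations, we recover the local monodromies of horizontally aligned poles under a non-congruence condition on the step, and we show that the Stokes data cannot be recovered.
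\end{abstract}

\section{Introduction.}

Consider a differential system
\begin{equation}\label{ode}
Y'=B(x)Y,\qquad B\in M_n(\CC(x)),\quad B(\infty)=0,
\end{equation}
and rational difference systems
\begin{equation}\label{diff}
\Delta_hY=B_h(x)Y,\qquad \Delta_hY(x)=\frac{Y(x)-Y(x-h)}h,
\end{equation}
which tend to it as $h\to0^+$. Each system \eqref{diff} has canonical solutions at $+\infty$ and at $-\infty$. Their quotient is the connection matrix $P_h$, a rational function of $u=e^{2\pi ix/h}$.

J.~Roques \cite{R} proves two theorems about $P_h$. The first goes back to Birkhoff \cite{Bi} (see also \cite{PS}): the connection matrix classifies difference systems up to rational equivalence. The second is modelled on Sauloy's $q$-analogue \cite{Sa}. It says that $P_h$ tends to a constant in each horizontal strip free of poles, and that, if the poles have distinct nonzero imaginary parts, the quotients of consecutive constants are the local monodromies of \eqref{ode}.

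The classifying property is lost in this limit. The poles of $B$ may be irregular singular points, and then the monodromy does not determine the rational class of \eqref{ode}. In Example~\ref{erf}, all of Roques' limits equal $I$, although the system has a nontrivial Stokes phenomenon. Our aim is to carry the classification itself to the limit.

We first prove an exact formula, $P_h=I+\gamma_h(I-uM_h)^{-1}\beta_h$, where $M_h$ is a monodromy operator of the Laplace transform of \eqref{diff} (Theorem~\ref{exact}). Such a representation of a rational matrix is called a realization. Our main result, Theorem~\ref{main}, concerns Euler's scheme $B_h=B$ and its variants. It states that $\beta_h$, $\gamma_h$ and the flags of eigenspaces of this realization converge to Stokes data of the Laplace transform of \eqref{ode}, and that \emph{the limit determines \eqref{ode} up to rational equivalence}. The limit therefore determines the monodromy and the Stokes data at every pole. We ask that $B$ be \emph{reduced}. This is automatic for simple poles and for leading coefficients with distinct eigenvalues, and it can always be achieved by a rational gauge transformation.

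One would like the same conclusion for every deformation allowed in \cite{R}. This is false: systems with the same monodromy and the same residue at infinity have deformations with identical connection matrices (Proposition~\ref{no}). In that generality we extend the monodromy theorem to poles in arbitrary position (Theorem~\ref{mono}). For deformations holomorphic in $h$, the matrices $P_h$ always determine the rational class of the limit (Proposition~\ref{analytic}), but we have a limit formula only in the setting of Theorem~\ref{main}. That formula gives the Stokes data on the Laplace side. We do not give closed expressions for the Stokes matrices at the poles themselves; the topological relation between the two sides is studied in \cite{Ma,Mo}.

Among earlier results, Krichever \cite{K} treats the continuous limit when the finite poles are simple. He obtains the local monodromies, and also the Stokes matrices of a point of Poincar\'e rank one at infinity. Theorem~\ref{mono} uses his idea of factoring $P_h$ by means of solutions on vertical strips. Duval and Roques \cite{DR} extend confluence to a two-parameter family of operators. For $q$-differences, Stokes data are obtained as limits by Dreyfus \cite{Dr}; see also \cite{LTX}. In these results on Stokes data the irregular point is fixed by the difference operator, so the deformed system has its own local theory there, as in \cite{Sh}. A finite pole is not fixed by translations, and we know of no earlier result recovering its Stokes data from $P_h$.

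The solution of difference equations by Laplace integrals is classical \cite{N}. The dual system used below is a discrete form of the one in \cite{BJL,Ha}; compare \cite{MTV}. The principle that eigenspaces of monodromy tend to Stokes data when singular points merge was developed by Ramis, Sch\"afke, Glutsyuk and Klime\v{s}, among others \cite{Ra,Sc,Gl,Kl}. Our dual family is of the type studied in \cite{Sc,Kl}, but multiple poles of $B$ give its leading matrix Jordan blocks, and so produce ramification and several levels.

\section{Notation and terminology.}

Throughout, $B=K/x+O(x^{-2})$ at infinity with $K$ non-resonant: no two eigenvalues differ by a nonzero integer. The finite set $S\subset\CC$ contains the poles of $B$. A \emph{deformation} of $B$ is a family of rational matrices $B_h$ with $B_h(\infty)=0$, tending to $B$ locally uniformly on $\PP^1\setminus S$. The matrix $A^{(h)}$ of \cite{R} is $(x-h)B_h$. We put $B_0=B$ and $\Delta_0=d/dx$, and $h$ is always small. The \emph{singular points} of \eqref{diff} are the poles of $(I-hB_h)^{\pm1}$. Two points are \emph{congruent} if they differ by an element of $h\ZZ$.

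We use the following facts from \cite[\S\S3--4]{R}. Let $K_h=\lim_{x\to\infty}xB_h$. There is a unique formal solution
\[
\widehat Y_h=\sum_{k\ge0}Y_k\,x^{K_h-k},\qquad\text{with leading coefficient }I.
\]
For $h>0$ there are meromorphic solutions $Y_h^+$ and $Y_h^-$ asymptotic to it in every right, respectively left, half-plane. We take $\arg x=0$ on $\RR_+$ for $Y_h^+$ and $\arg x=-\pi$ on $\RR_-$ for $Y_h^-$; this changes the second solution of \cite{R} by a constant factor. The expansion along the real axis characterizes $Y_h^\pm$, since a periodic matrix tending to $I$ equals $I$. The matrix $P_h=(Y_h^+)^{-1}Y_h^-$ is rational in $u=e^{2\pi ix/h}$, with $P_h(\infty)=I$ and $P_h(0)=e^{-2\pi iK_h}$. For $h=0$, the $Y_0^\pm$ are branches of the Frobenius solution.

Every rational matrix vanishing at infinity has a \emph{realization}
\[
B=C(x-T)^{-1}E,\qquad T\in M_N(\CC).
\]
We recall some standard facts \cite{BGK}. The size $N$ is minimal exactly when the images of the $T^kE$ span $\CC^N$ and the $CT^k$ have no common kernel. A minimal realization is unique up to isomorphism. Its size is the McMillan degree, a sum of local degrees at the poles. These are unchanged by holomorphic invertible factors and by changes of local coordinate. An invertible rational matrix and its inverse have the same degree.

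Let $V_a$ be the generalized eigenspaces of $T$, and $\Pi_a$ the projectors onto them. The restriction to $V_a$ realizes the polar part of $B$ at $a$. An \emph{Euler deformation} is one satisfying the following hypothesis.

\begin{description}
\item[(E)] (i) We have $B=C(x-T)^{-1}E$, and $S$ is the spectrum of $T$. For each $a\in S$, either $T=a$ on $V_a$, or the realization on $V_a$ is minimal.

(ii) We have $B_h=C_h(x-T_h)^{-1}E_h$, where $C_h=C+O(h)$, $E_h=E+O(h)$, and $T_h=T+\sum_a(a_h-a)\Pi_a$ with $a_h=a+O(h)$.
\end{description}

This covers $B_h=B$. It also covers Roques' example $A^{(h)}=A$ when $A$ is holomorphic at $0$. For that example take $V_0=\CC^n$ and move the pole $0$ to $h$; on the other $V_a$, take $C_h=CT(T-h)^{-1}$.

\begin{defi}\label{defred}
Translate a pole $a$ to $0$. The matrix $B$ is \emph{reduced at $a$} if there is an isomorphism of $\CC[[x]]$-modules $\CC[[x]]^n\simeq\bigoplus_i\CC[[x^{1/p_i}]]$ under which the $\CC((x))$-linear map $B$ becomes
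\[
\bigoplus_i\lambda_i+\frac Rx,\qquad\text{with }\nu(Ry)\ge\nu(y)\text{ for all }y.
\]
Here $\lambda_i\in\CC((x^{1/p_i}))$ acts by multiplication, and $\nu(y)$ is the least exponent of $x$ occurring in $y$. The matrix is \emph{reduced} if this holds at each pole.
\end{defi}

Simple poles are reduced. So are double poles with diagonalizable leading coefficient, and poles of any order whose leading coefficient has distinct eigenvalues. The next two statements are proved in the appendix.

\begin{prop}\label{exist}
Every rational differential system with at most a regular singularity at infinity is rationally equivalent to a system \eqref{ode} with $B$ reduced and $K$ non-resonant.
\end{prop}

\begin{lem}\label{diagonal}
Assume (E), with $B$ reduced. There are functions $q_1,\dots,q_N$, each a finite sum $a\zeta+\sum_{0<\rho<1}c_\rho\zeta^\rho$, and a matrix $G(\zeta)$ whose entries are finite sums of rational powers of $\zeta$, such that
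\[
G^{-1}\Big(T_h+\frac{E_hC_h}\zeta\Big)G=\Lambda(\zeta)+O(|\zeta|^{-1}+h),\qquad G^{-1}G'=O(|\zeta|^{-1})
\]
for large $\zeta$, where $\Lambda=\diag(q_j')$. Each $a\in S$ occurs $\dim V_a$ times as the coefficient of $\zeta$, and $\sum_jq_j=(\tr T)\zeta$.
\end{lem}

\section{Resolution by Laplace integrals.}

In this section we only assume that $B_h=C_h(x-T_h)^{-1}E_h$ with $(T_h,E_h,C_h)\to(T,E,C)$.

\subsection{The dual system.}

With $W=(x-T_h)^{-1}E_hY$, the system \eqref{diff} reads $\Delta_hY=C_hW$, $(x-T_h)W=E_hY$. Put
\[
\zeta_h(\xi)=\frac{1-e^{-h\xi}}h,\qquad\zeta_0(\xi)=\xi .
\]
The substitution $(Y,W)=\int e^{x\xi}(y,v)\,d\xi$ leads to
\begin{equation}\label{pair}
\zeta_hy=C_hv,\qquad v'+T_hv+E_hy=0,
\end{equation}
and hence to the \emph{dual system}
\begin{equation}\label{dual}
v'=-\Big(T_h+\frac{E_hC_h}{\zeta_h(\xi)}\Big)v .
\end{equation}
Let $X_h$ be its space of solutions on the strip $-2\pi/h<\im\xi<0$, which is the lower half-plane if $h=0$. We identify $X_h$ with $\CC^N$ by evaluation at $-i$. Solutions are continued from the sheet $-\pi<\arg\xi<0$.

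Let $\cO=\CC\{\xi\}$, and let $\wt\cO$ be the ring of germs on the universal cover of a punctured disc at $0$. The variation $\var f(\xi)=f(\xi e^{2\pi i})-f(\xi)$ is defined on $\wt\cO/\cO$. A \emph{microsolution} is a solution of \eqref{pair} with entries in $\wt\cO/\cO$. Its variation is a true solution, and so has at most exponential growth along $\RR$. For $\phi\in\{-\pi,0\}$ put
\[
\cL_\phi y(x)=\int_{\epsilon e^{i\phi}}^{\epsilon e^{i(\phi+2\pi)}}e^{x\xi}y\,d\xi+\int_{\epsilon e^{i\phi}}^{\infty e^{i\phi}}e^{x\xi}\var y\,d\xi ,
\]
where the first path is a circle. This is independent of small $\epsilon$ and of the representative of $y$. It turns multiplication by $\zeta_h$ into $\Delta_h$, and $-d/d\xi$ into multiplication by $x$. So it sends microsolutions to solutions of \eqref{diff}.

\subsection{The canonical solutions.}

\begin{prop}\label{micro}
For $h\ge0$ the microsolutions form a space of dimension $n$. It has a basis which $\cL_{-\pi}$ sends to $Y_h^+$ and $\cL_0$ sends to $Y_h^-$. In this basis, let $\beta_h:\CC^n\to X_h$ be the variation, and let $\gamma_h:X_h\to\CC^n$ send $v$ to the class of $(C_hv/\zeta_h,v)$. Then, as $h\to0$, we have $\beta_h\to\beta_0$ and $\gamma_h\to\gamma_0$, and $Y_h^+\to Y_0^+$ locally uniformly on a right half-plane.
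\end{prop}

\begin{proof}
Write $B_h=K_h/x+\sum_{j\ge1}b_jx^{-j-1}$. Then $\|b_j\|\le c^j$, where $c$ denotes constants independent of $h$. The coefficients of $\widehat Y_h$ satisfy
\[
Y_k(K_h-k)-K_hY_k=\sum_{j=1}^k\Big[b_jY_{k-j}-(-h)^jY_{k-j}\binom{K_h-k+j}{j+1}\Big].
\]
By non-resonance, the operator on the left has an inverse of norm at most $c/k$. Fix an integer $m>\sup\|K_h\|$. The matrix binomial coefficient has norm at most $\binom{k+m}{j+1}$. Hence $t_k=\|Y_k\|/(k+m)!$ satisfies $t_k\le\sum_{j\ge1}c^jt_{k-j}$, and so $\|Y_k\|\le c^{k+1}k!$. The same bound holds for the coefficients of $(x-T_h)^{-1}E_h\widehat Y_h=\sum W_kx^{K_h-k}$. All these coefficients are continuous at $h=0$.

Put $\varphi_\mu=\Gamma(1+\mu)\xi^{-1-\mu}/2\pi i$. For $\mu$ near a negative integer $-l$, replace $\xi^{-1-\mu}$ by $\xi^{-1-\mu}-\xi^{l-1}$. This removes the pole in $\mu$ without changing the class modulo $\cO$. Modulo $\cO$ we have $\xi\varphi_\mu=\mu\varphi_{\mu-1}$ and $-\varphi_\mu'=\varphi_{\mu+1}$. Hankel's formula gives $\cL_\phi\varphi_\mu=x^\mu$, with $\arg x$ near $-\pi-\phi$.

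Define $\varphi_{K_h-k}$ by the holomorphic functional calculus on fixed small discs around the eigenvalues of $K$. It is $O((c|\xi|)^k/k!)$, locally uniformly in $\xi$. Thus
\[
y=\sum_kY_k\,\varphi_{K_h-k},\qquad v=\sum_kW_k\,\varphi_{K_h-k}
\]
converge over a fixed punctured disc, and are continuous at $h=0$. The rules for $\varphi_\mu$ show that their columns are microsolutions. By Watson's lemma, $\cL_\phi y$ is asymptotic to $\widehat Y_h$. Hence $\cL_{-\pi}y=Y_h^+$ and $\cL_0y=Y_h^-$.

A representative of an arbitrary microsolution satisfies \eqref{dual} up to a meromorphic term. Since $0$ is a regular singular point, it is a finite sum of terms $\xi^\mu(\log\xi)^jf(\xi)$ with $f$ holomorphic. Watson's lemma sends such classes injectively to formal solutions built from powers of $x$ and $\log x$. Any such formal solution is $\widehat Y_h$ times a formal vector killed by $\Delta_h$, and that vector is constant. So our $n$ columns form a basis.

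The convergence of $\beta_h=\var v$ is now clear. The matrix of \eqref{dual} is bounded for real $|\xi|\ge\epsilon$, uniformly in $h$. Dominated convergence therefore applies to $\cL_{-\pi}$ when $\re x$ is large. It gives the convergence of $Y_h^+$, and that of $\gamma_hv=Y_h^+(x)^{-1}\cL_{-\pi}(C_hv/\zeta_h)(x)$ for $v\in X_h$.
\end{proof}

\subsection{The connection matrix.}

The monodromy of \eqref{dual} around $0$ is $I+\beta_h\gamma_h$. For $h>0$ the system has period $2\pi i/h$. Let $M_h$ be the operator $v(\xi)\mapsto v(\xi+2\pi i/h)$ on $X_h$, with continuation through $\re\xi>0$. Define $M_h^\times$ in the same way through $\re\xi<0$. Comparing the two paths gives
\[
M_h=M_h^\times(I+\beta_h\gamma_h).
\]
The ends $\re\xi=\pm\infty$ are regular singular points in the variables $e^{\mp h\xi}$. So the eigenvalues of $M_h$ are the $e^{-2\pi iz/h}$ with $z$ an eigenvalue of $T_h+hE_hC_h$, and those of $M_h^\times$ are obtained in the same way from $T_h$. We call the eigenvalues of $T_h+hE_hC_h$ \emph{zeros} and those of $T_h$ \emph{poles}. They include all the singular points, because $(I-hB_h)^{-1}=I+hC_h(x-T_h-hE_hC_h)^{-1}E_h$.

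\begin{theo}\label{exact}
For $h>0$,
\begin{equation}\label{formula}
P_h(u)=I+\gamma_h(I-uM_h)^{-1}\beta_h .
\end{equation}
Suppose that $(T_h,E_h,C_h)$ is minimal and that no pole is congruent to a different singular point. Then \eqref{formula} is a minimal realization, so $P_h$ determines $(X_h,M_h,\beta_h,\gamma_h)$ up to isomorphism.
\end{theo}

\begin{proof}
For $v\in X_h$ consider
\[
\mathcal J(x)v=\int_{\RR-i\pi/h}e^{x\xi}\,\frac{C_hv(\xi)}{\zeta_h(\xi)}\,d\xi .
\]
Each half of the integral converges for $x$ in a half-plane. At either end, $C_hv/\zeta_h$ is a finite sum of terms $\xi^je^{-z\xi}$ times convergent series in $e^{\mp h\xi}$. So each half extends meromorphically to all $x$, and we define $\mathcal J$ as the sum of the two extensions. The path may be deformed within the closed strip, away from the poles.

Subtracting the definitions of $\cL_0y$ and $\cL_{-\pi}y$ leaves the integral of $e^{x\xi}\var y$ along the real axis, passing below $0$. Hence
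\[
Y_h^--Y_h^+=\mathcal J\beta_h .
\]
Next, $Y_h^+\gamma_hv$ is the integral of $e^{x\xi}C_hv/\zeta_h$ along a Hankel contour around $\RR_-$. Add and subtract the integral over $[\epsilon,+\infty)$. We get the integral along the line passing below $0$, minus the integral along the line passing above $0$, where $v$ is continued across $\RR_+$. Translation by $2\pi i/h$ turns the second integral into $u\mathcal JM_hv$. Hence
\[
Y_h^+\gamma_h=\mathcal J(I-uM_h).
\]
Eliminating $\mathcal J$ gives \eqref{formula}.

Finally, $P_h^{-1}=Y_h^-(x-h)^{-1}(I-hB_h(x))Y_h^+(x)$. Under the last hypothesis, the equation \eqref{diff} shows that the outer factors are holomorphic and invertible at each pole. So $P_h^{-1}$, and hence $P_h$, has degree at least $N$.
\end{proof}

\section{Confluence of connection matrices and rational classification.}

In this section we assume (E), with $B$ reduced. Let $\cQ=\{q_1,\dots,q_N\}$ be given by Lemma~\ref{diagonal}. Fix $\sigma\in(0,1)$ larger than all the exponents $\rho<1$ occurring in $\cQ$.

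\subsection{The data attached to a connection matrix.}

If $q_i\ne q_j$, then $|q_i'(1/h)-q_j'(1/h)|/h\to\infty$. Apply Lemma~\ref{diagonal} at $\zeta=1/h$, together with Gershgorin's theorem. The zeros can then be numbered so that
\[
z_j=q_j'(1/h)+O(h).
\]
We call $q_j$ the \emph{label} of $z_j$. The label of the pole $a_h$ is the function $a\zeta$. The step $h$ is \emph{admissible} if, among the zeros and poles, congruent points always have the same label. The label can then be attached to the number $e^{-2\pi iz/h}$.

\begin{rem}
Suppose that the data in (E) are holomorphic in $h$, as for $B_h=B$. The zeros and poles are then convergent Puiseux series in $h$. Each quotient $(z-z^*)/h$ is either constant or takes integer values only along a sequence tending to $0$. For different labels it tends to infinity. So \emph{all small $h$ outside a sequence tending to $0$ are admissible}.

The minimality in Theorem~\ref{exact} can be arranged in the same way. Take a minimal realization of $B$, and $B_h=(1+ch)B$. The zeros are $z(h+ch^2)$, with series $z$ independent of $c$. For a given $z$, an identity $z(h+ch^2)=a+mh$ with $m\neq0$ holds for at most one $c$. So, for all but finitely many $c$, the realization \eqref{formula} is minimal outside a sequence of steps.
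\end{rem}

A direction $\theta$ is \emph{generic} if the leading term $c\zeta^\rho$ of every nonzero difference $q_i-q_j$ satisfies $\re(ce^{i\rho\theta})\ne0$. We write $q_i\succ_\theta q_j$ if this number is positive. This is a total order on $\cQ$. We order $S$ by $\re(ae^{i\theta})$. A generic $\theta$ is a \emph{right} direction if $|\theta|<\pi/2$, and a \emph{left} direction if $|\theta+\pi|<\pi/2$.

\begin{defi}
Let $h$ be admissible. A \emph{realization of $P_h$} is a finite-dimensional $(X,M,\beta,\gamma)$ with $P_h=I+\gamma(I-uM)^{-1}\beta$. We require the eigenvalues of $M$, respectively of $M^\times=M(I+\beta\gamma)^{-1}$, to have the form $e^{-2\pi iz/h}$ with $z$ a zero, respectively a pole. Its \emph{datum} consists of $X$, $\beta$, $\gamma$ and the following subspaces:
\begin{itemize}
\item for $\theta$ right and $q\in\cQ$, the sum $F_q^\theta$ of the generalized eigenspaces of $M$ with label $\succeq_\theta q$;
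\item for $\theta$ left and $a\in S$, the sum $F_a^\theta$ of the generalized eigenspaces of $M^\times$ with label $b\zeta$, $b\succeq_\theta a$.
\end{itemize}
\end{defi}

\begin{defi}
The \emph{Stokes datum} $\cS(B)$ consists of $X_0$, $\beta_0$, $\gamma_0$ and the following subspaces, defined by growth on the ray $\arg\xi=\theta$:
\begin{align*}
F_q^\theta&=\{v\in X_0:\ \log\|v\|\le-\re q(\xi)+O(\log|\xi|)\}&&(\theta\text{ right}),\\
F_a^\theta&=\{v\in X_0:\ \log\|v\|\le-\re(a\xi)+O(|\xi|^\sigma)\}&&(\theta\text{ left}).
\end{align*}
\end{defi}

These are the Stokes filtrations of \eqref{dual} for $h=0$ in the right directions, and their parts of level one in the left directions. Data \emph{converge} if, after identifying the spaces $X$ by suitable isomorphisms, the maps $\beta,\gamma$ converge and each subspace converges in its Grassmannian.

\subsection{Statement of the theorem.}

\begin{theo}\label{main}
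Let $B$ be reduced and let $B_h$ be an Euler deformation.
\begin{enumerate}
\item[(i)] As $h\to0$ through admissible steps, the datum of the realization \eqref{formula} of $P_h$ converges to $\cS(B)$.
\item[(ii)] Let $\wt B=\wt C(x-\wt T)^{-1}\wt E$ be any system of size $n$, non-resonant at infinity. Define $\cS(\wt B)$ by the same growth conditions, with the same $\cQ$, $S$ and $\sigma$. Suppose that, along some sequence of admissible steps tending to $0$, the matrices $P_h$ have realizations whose data converge to $\cS(\wt B)$. Then $Y'=\wt BY$ is rationally equivalent to \eqref{ode}.
\end{enumerate}
\end{theo}

In particular $\cS(B)$ determines the rational class of \eqref{ode}. By Proposition~\ref{exist}, the theorem applies to every rational class which is regular singular at infinity. Any rational differential system has this property after a M\"obius change of variable.

\subsection{Proof of the convergence.}

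By Proposition~\ref{micro}, only the subspaces remain to be treated.

\medskip\noindent\textsl{Right directions.} Fix a right direction $\theta$ and $q\in\cQ$. For large $r$ put
\[
D_h=\{|1-h\zeta|<1-hr\},\qquad D_0=\{\re\zeta>r\}.
\]
The discs $D_h$ lie in $D_0\cap\{|\zeta|<2/h\}$, and they exhaust $D_0$ as $h\to0$. Take $\zeta=\zeta_h(\xi)$ as the variable, so that $M_h$ becomes a monodromy around $1/h$. With $v=G(\zeta)w$, Lemma~\ref{diagonal} turns \eqref{dual} into
\begin{equation}\label{w}
(1-h\zeta)\frac{dw}{d\zeta}=(-\Lambda+\cE)w,\qquad\|\cE\|\le\frac c{|\zeta|}\ \text{ on }D_h .
\end{equation}
Here $c$ is independent of $h$ and $r$, and $\cE$ converges locally uniformly as $h\to0$.

Write $w=(w_1,w_2)$, where $w_1$ collects the coordinates $j$ with $q_j\succeq_\theta q$. The graph $w_2=Z(\zeta)w_1$ is invariant under \eqref{w} if
\begin{equation}\label{ric}
(1-h\zeta)Z_{ij}'=(q_j'-q_i')Z_{ij}+\big(\cE_{21}+\cE_{22}Z-Z\cE_{11}-Z\cE_{12}Z\big)_{ij}.
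\end{equation}
We claim that for $r$ large, independently of $h\ge0$, this has a holomorphic solution $Z_h$ on $D_h$ with $\|Z_h\|\le1$.

Each entry is integrated along its own family of paths. Let $c_{ij}\zeta^\rho$ be the leading term of $q_j-q_i$, so that $0<\rho\le1$ and $\re(c_{ij}e^{i\rho\theta})>0$. Put $\psi=e^{i\rho\theta}\zeta^{1-\rho}$. On $D_0$ we have
\[
|\arg\psi|=|\rho\theta+(1-\rho)\arg\zeta|<\pi/2 .
\]
Along the flow $\dot\zeta=\psi(\zeta)(1-h\zeta)$, we have $\frac d{dt}|1-h\zeta|=-h|1-h\zeta|\re\psi\le0$. For $h=0$ we have $\re\dot\zeta>0$. So the flow $\zeta(t)$ is defined for all $t\ge0$ and preserves $D_h$, \emph{whatever the level $\rho$}. Moreover $m=\psi\cdot(q_j'-q_i')$ satisfies $\re m\ge c_0>0$ on $D_0$ when $r$ is large. If $g$ is holomorphic on $D_h$ with $|g|\le1/|\zeta|$, put
\[
f(\zeta)=-\int_0^\infty\exp\Big(-\int_0^tm(\zeta(t'))\,dt'\Big)\,(\psi g)(\zeta(t))\,dt,\qquad\zeta(0)=\zeta .
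\]
Then $f$ is holomorphic on $D_h$, it solves $(1-h\zeta)f'=(q_j'-q_i')f+g$, and $|f|\le r^{-\rho}/c_0$. With the bound on $\cE$, this turns \eqref{ric} into a fixed point equation for a contraction of the unit ball. The claim follows.

Let $F_h\subset X_h$ be the space of solutions lying in the graph of $Z_h$. For $h>0$ it is stable under $M_h$, because $Z_h$ is holomorphic at $1/h$. On this graph, $w_1$ satisfies a system with matrix $-\Lambda_1+\cE_{11}+\cE_{12}Z_h$. At $\zeta=1/h$ this matrix is conjugate to a restriction of $-(T_h+hE_hC_h)$, and it equals $-\Lambda_1(1/h)+O(h)$. So the eigenvalues of $M_h$ on $F_h$ have labels $\succeq_\theta q$. For admissible $h$, a count of dimensions shows that $F_h$ is the subspace $F_q^\theta$ of the realization.

Now let $h=0$, and let $Z$ be any bounded solution of \eqref{ric} on $D_0$. On its graph, $w_1'=(-\Lambda_1+O(1/\zeta))w_1$. Gronwall's inequality on the ray of direction $\theta$ gives
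\[
\log\|w\|\le-\re q+O(\log|\zeta|).
\]
For a solution outside the graph, $\eta=w_2-Zw_1$ is nonzero and $\eta'=(-\Lambda_2+O(1/\zeta))\eta$. Hence
\[
\log\|w\|\ge-\re q^--O(\log|\zeta|),
\]
where $q^-$ is the element of $\cQ$ just below $q$. So the solutions in the graph form exactly the subspace $F_q^\theta$ of $\cS(B)$. By Montel's theorem, every sequence of the $Z_h$ with $h\to0$ has a subsequence converging to such a $Z$. This proves the convergence in right directions.

For $h=0$ the same argument works, in a rotated half-plane, in every generic direction. Thus on a generic ray each nonzero $v\in X_0$ satisfies
\begin{equation}\label{growth}
\log\|v\|=-\re q(\xi)+O(\log|\xi|)\quad\text{for some }q\in\cQ,
\end{equation}
with the multiplicities given by $q_1,\dots,q_N$.

\medskip\noindent\textsl{Left directions.} Fix a left direction $\theta$ and $a\in S$, and let $\varepsilon>0$ be small. On $\re\xi<-r$ we have $|\zeta_h|\ge r$. Choose bases of the $V_b$ in which the nilpotent part of $T$ is small. For $r$ large and $h$ small, \eqref{dual} then reads
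\[
v'=\Big(-\sum_bb\,\Pi_b+\cE\Big)v,\qquad\|\cE\|\le\varepsilon .
\]
We look for an invariant graph over $\bigoplus_{b\succeq_\theta a}V_b$, integrating every entry along $\xi+e^{i\theta}\RR_+$. The same contraction gives $Z_h$ with $\|Z_h\|\le1$. For $h>0$ it has period $2\pi i/h$, so it is holomorphic in $e^{h\xi}$ at $0$.

The solutions in this graph are therefore stable under $M_h^\times$. The poles which give its eigenvalues there lie within $O(\varepsilon)$ of the points $b\succeq_\theta a$. So these solutions form the subspace $F_a^\theta$ of the realization. Solutions in a limit graph satisfy $\log\|v\|\le-\re(a\xi)+O(\varepsilon|\xi|)$ on the ray. By \eqref{growth} they lie in the subspace $F_a^\theta$ of $\cS(B)$, which has the same dimension. This proves (i).

\subsection{Proof that the limit classifies.}

We mark with a tilde the realizations given in (ii) and the objects attached to $\wt B$.

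\medskip\noindent\textsl{Step 1: a subspace linking the two limits.} Let $\cG_h\subset X_h\oplus\wt X_h$ be spanned by the vectors $(M_h^k\beta_hc,\wt M_h^k\wt\beta_hc)$, for $k\ge0$ and $c\in\CC^n$. The Taylor coefficients of $P_h$ at $u=0$ show that $\gamma_hv=\wt\gamma_h\wt v$ for $(v,\wt v)\in\cG_h$. Hence $\cG_h$ is stable under $M_h\oplus\wt M_h$ and $M_h^\times\oplus\wt M_h^\times$, and it is itself a realization of $P_h$.

Let $m_q$ and $m_a^\times$ count the eigenvalues of these two operators on $\cG_h$ with labels $q$ and $a\zeta$ respectively. Any realization satisfies
\[
\det P_h(u)=\det P_h(0)\,\frac{\det(I-uM^\times)}{\det(I-uM)} .
\]
So the sum of the labels of $M$ minus the sum of the labels of $M^\times$ depends only on $P_h$. On $X_h$ it equals $\sum q_j-(\tr T)\zeta=0$. Therefore
\begin{equation}\label{balance}
\sum_qm_q\,q=\alpha\zeta,\qquad\text{where }\alpha=\sum_am_a^\times a .
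\end{equation}
Pass to a subsequence along which these integers are constant and $\cG_h$ tends to a subspace $\cG\subset X_0\oplus\wt X_0$. Then
\begin{equation}\label{sub}
(\beta_0c,\wt\beta_0c)\in\cG\ \text{ for }c\in\CC^n,\qquad\gamma_0v=\wt\gamma_0\wt v\ \text{ for }(v,\wt v)\in\cG .
\end{equation}
In particular $\cG$ is stable under the monodromy around $0$. The dimension of an intersection can only increase in the limit. So for each right $\theta$, the space $\cG$ has a basis with $m_q$ vectors in $F_q^\theta\oplus\wt F_q^\theta$ for each $q$. The same holds for left $\theta$ with the numbers $m_a^\times$.

\medskip\noindent\textsl{Step 2: the subspace $\cG(\xi)$ of values at $\xi$ is rational in $\xi$.} Let $\omega(\xi)$ be the exterior product of a basis of $\cG$. For a suitable $\mu$, the function $f=\xi^\mu e^{\alpha\xi}\omega$ is single-valued. It is meromorphic at $0$ and of exponential type at infinity.

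Choose $\theta\in(0,\pi/2)$ with $\pm\theta$ generic and $2\sigma(\pi-\theta)<\pi$, and a left direction $\theta'$ close to $-\pi$. By Step 1 and \eqref{balance}, $f$ has polynomial growth on the rays $\pm\theta$, and $\log\|f\|\le O(|\xi|^\sigma)$ on the ray $\theta'$. We now apply the Phragm\'en--Lindel\"of principle, for $|\xi|\ge1$.

In the sector $|\arg\xi|\le\theta$, of opening less than $\pi$, the function $f$ has polynomial growth. In the complementary sector, $\re(-\xi)^\sigma$ is at least a positive multiple of $|\xi|^\sigma$. So for large $c$ the function $fe^{-c(-\xi)^\sigma}$ is bounded on the three rays. It is then bounded in the two subsectors between them, whose openings are less than $\pi$. Thus $f$ has order at most $\sigma$ in a sector of opening less than $\pi/\sigma$, and it has polynomial growth there too.

Hence $f$ is a Laurent polynomial. Its components are Pl\"ucker coordinates of $\cG(\xi)$.

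\medskip\noindent\textsl{Step 3: return to the variable $x$.} Let $\cM$ be the $\CC[\xi]\langle d/d\xi\rangle$-module generated by the components of $y,v,\wt y,\wt v$, subject to \eqref{pair} with $h=0$ for both systems. It is holonomic, and regular at $0$. We use the local classification of such modules \cite[Ch.~II]{Ma}: taking solutions in $\wt\cO$ and in $\wt\cO/\cO$, with the projection and the variation, is an anti-equivalence from germs of regular holonomic modules to finite-dimensional diagrams $\gamma:X\to V$, $\beta:V\to X$ with $I+\beta\gamma$ invertible.

The diagram of $\cO\otimes\cM$ is $X_0\oplus\wt X_0\rightleftarrows\CC^n\oplus\CC^n$. By \eqref{sub}, the space $\cG$ and the diagonal form a subdiagram. So there is a submodule $\cK_0\subset\cO\otimes\cM$ such that the solutions vanishing on $\cK_0$ form $\cG$, and the microsolutions vanishing on $\cK_0$ form the diagonal.

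This submodule is algebraic. Indeed, let $\cK_1\subset\cM$ be the annihilator of $\cG$. By Step 2 and the flatness of $\cO$ over $\CC[\xi]$, the annihilator of $\cG$ in $\cO\otimes\cM$ is $\cO\otimes\cK_1$. It contains $\cK_0$ and has the same generic rank, so the quotient is a $\xi$-torsion module. Let $\cK$ be the kernel of $\cK_1\to(\cO\otimes\cK_1)/\cK_0$. Tensoring with $\cO$ leaves a $\xi$-torsion module unchanged, so $\cO\otimes\cK=\cK_0$.

For $\kappa\in\cK$, evaluate the microsolution $(c,\wt c)\in\CC^n\oplus\CC^n$ at $\kappa$ and apply $\cL_{-\pi}$. The result has the form
\[
r_\kappa(x)\,Y_0^+c+\wt r_\kappa(x)\,\wt Y_0^+\wt c,
\]
with rational rows $r_\kappa,\wt r_\kappa$. As in Proposition~\ref{micro}, $\cL_{-\pi}$ is injective on these classes. So all these expressions vanish exactly when $c=\wt c$.

The $\CC(x)$-span of the rows $(r_\kappa,\wt r_\kappa)$ is stable under the connection dual to $B\oplus\wt B$, because $\xi\cK\subset\cK$. It annihilates a space of solutions of dimension exactly $n$, so it has rank $n$. Its annihilator is thus a rational subbundle of rank $n$, and this subbundle is the graph of $\wt Y_0^+(Y_0^+)^{-1}$. That matrix is therefore rational, which proves (ii).\qed

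\section{Arbitrary deformations.}

\subsection{Local monodromies.}

We now drop (E) and reducedness. The degree of $B_h$ may be unbounded. We assume:

\begin{description}
\item[(C)] $B_h$ is a deformation of $B$, and $Y_h^+\to Y_0^+$ locally uniformly on some right half-plane.
\end{description}

This holds under hypothesis (H$''$) of \cite{R}, with $0\in S$, by \cite[\S5.5]{R}. It holds under (E) by Proposition~\ref{micro}. The convergence of Euler's method extends it leftwards along horizontal lines, as long as they avoid $S$.

Let $a_1,\dots,a_m$ be the points of $S$ on one horizontal line, numbered from right to left. Let $\Sigma_{j,h}$ be the set of numbers $e^{2\pi iz/h}$, where $z$ runs over the singular points near $a_j$.

\begin{theo}\label{mono}
Assume (C). Let $h\to0$ through steps for which $\Sigma_{1,h},\dots,\Sigma_{m,h}$ are pairwise disjoint. For each $j$ and small $h$ there is a unique $U_{j,h}\in GL_n(\CC(u))$ with $U_{j,h}(\infty)=I$ such that:
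\begin{itemize}
\item $U_{j,h}$ is holomorphic and invertible on $\PP^1\setminus(\Sigma_{1,h}\cup\dots\cup\Sigma_{j,h})$;
\item $U_{j,h}^{-1}P_h$ is holomorphic and invertible on $\Sigma_{1,h}\cup\dots\cup\Sigma_{j,h}$.
\end{itemize}
The matrix $U_{j,h}(0)$ tends to the monodromy matrix of $Y_0^+$ along the clockwise loop which comes from the right and encircles the segment $[a_j,a_1]$.
\end{theo}

Successive quotients give the individual local monodromies. For $m=1$ there is no condition on $h$, and this is the case treated in \cite{R}. For $m>1$ the condition cannot be omitted (Example~\ref{cancel}).

\begin{lem}\label{local}
Let $\Psi$ be a fundamental solution of \eqref{ode} near a closed rectangle disjoint from $S$. There are holomorphic solutions $\Psi_h$ of \eqref{diff} on the rectangle which tend uniformly to $\Psi$.
\end{lem}

\begin{proof}
Put $\Psi_h=\Psi\Phi$. The equation becomes $\Delta_h\Phi=\varepsilon_h\Phi$, where
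\[
\varepsilon_h=h^{-1}\big[I-\Psi(x-h)^{-1}(I-hB_h)\Psi(x)\big]
\]
tends to $0$ uniformly near the rectangle. We may assume that $\ell=i\RR$ crosses the rectangle. For $f=\int_\RR e^{x\xi}\hat f(\xi)\,d\xi$ in the Sobolev space $H^1(\ell)$, set
\[
\mathcal If(x)=\int_\RR\frac{e^{x\xi}-1}{\zeta_h(\xi)}\,\hat f(\xi)\,d\xi,\qquad-h\le\re x\le0 .
\]
For bounded $x$ the kernel is bounded uniformly in $h$ and $\xi$. So $\mathcal If$ is continuous on the strip, holomorphic inside, and locally $O(\|f\|_{H^1})$. It satisfies $\Delta_h\mathcal If=f$ on $\ell$. Since $|\xi/\zeta_h(\xi)|\le1+h|\xi|$, the operator $\mathcal I$ is also uniformly bounded from $H^1(\ell)$ to $H^1_{\rm loc}(\ell)$.

Let $\chi$ be a smooth cut-off function on $\ell$, equal to $1$ near the rectangle and supported slightly beyond it. The equation $f=\chi\varepsilon_h(I+\mathcal If)$ has a solution tending to $0$ in $H^1$, given by a Neumann series. Put $\Phi=I+\mathcal If$. The relation $\Phi(x-h)=(I-h\varepsilon_h)\Phi(x)$ and Morera's theorem continue $\Phi$ to the rectangle. This uses $O(1/h)$ factors, each $I+o(h)$, so $\Phi\to I$.
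\end{proof}

\begin{proof}[Proof of Theorem~\ref{mono}]
If $U$ and $U^*$ are two solutions, $U^{-1}U^*$ is holomorphic on $\PP^1$, hence equal to $I$.

For existence, take a thin horizontal strip around the line, containing no other point of $S$. Take a narrow rectangle crossing it just to the left of $a_j$. Let $\Psi$ equal $Y_0^+$ in the lower half of the rectangle. In the upper half, $\Psi=Y_0^+\mathfrak m$, where $\mathfrak m$ is the monodromy in the statement.

The matrix $Q_h=(Y_h^+)^{-1}\Psi_h$ is $h$-periodic, so it is a meromorphic function of $u$ on an annulus. In the rectangle, the singularities of $Y_h^+$ come from singular points on its right, and those of $Y_h^-$ from singular points on its left. So $Q_h$ is holomorphic and invertible off $\bigcup_{i\le j}\Sigma_{i,h}$. Likewise $Q_h^{-1}P_h=\Psi_h^{-1}Y_h^-$ is holomorphic and invertible off $\bigcup_{i>j}\Sigma_{i,h}$.

On a fixed band above the line $Q_h\to\mathfrak m$, and on a fixed band below it $Q_h\to I$. Their middle lines give a small and a large circle in the $u$-plane. By Cauchy's estimates, the convergence holds in the Wiener algebra of each circle. In that algebra, a matrix near $I$ is a product, in either order, of two matrices near $I$ which extend holomorphically and invertibly to the inside and to the outside.

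Write $\mathfrak m^{-1}Q_h=f_{\rm in}f_{\rm out}$ on the small circle. Then write $Q_hf_{\rm out}^{-1}=g_{\rm out}g_{\rm in}$ on the large circle, with $g_{\rm out}(\infty)=I$. All four factors tend to $I$. The matrix $U_{j,h}=Q_hf_{\rm out}^{-1}g_{\rm in}^{-1}$ extends by $g_{\rm out}$ outside the large circle, and by $\mathfrak mf_{\rm in}g_{\rm in}^{-1}$ inside the small one. It has the required properties, and $U_{j,h}(0)\to\mathfrak m$.
\end{proof}

\subsection{Beyond the monodromy.}

Theorem~\ref{main} cannot hold without a restriction on the deformation.

\begin{prop}\label{no}
Let $B$ and $\wt B$ have their poles in $S$ and the same matrix $K$. Suppose that $Y_0^+$ and $\wt Y_0^+$ have the same monodromy matrices. For every deformation $B_h$ of $B$ there is a deformation $\wt B_h$ of $\wt B$ with $\wt K_h=K_h$ and $\wt P_h=P_h$ for all $h$.
\end{prop}

\begin{proof}
The matrix $H=\wt Y_0^+(Y_0^+)^{-1}$ is holomorphic and invertible on $\PP^1\setminus S$, with $H(\infty)=I$. By Runge's theorem it is a locally uniform limit of rational matrices $H_h$ with $H_h(\infty)=I$. Put $\wt B_h=(\Delta_hH_h+H_h(x-h)B_h)H_h^{-1}$. This tends to $(H'+HB)H^{-1}=\wt B$. It has $\wt K_h=K_h$, and its canonical solutions are $H_hY_h^\pm$.
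\end{proof}

Holomorphic dependence on $h$ excludes this, whether or not the systems are reduced.

\begin{prop}\label{analytic}
Let $B_h$ and $\wt B_h$ be deformations which are holomorphic in $(1/x,h)$ near $(0,0)$. If $P_h=\wt P_h$ for all small $h>0$, the two limit systems are rationally equivalent.
\end{prop}

\begin{proof}
As in \cite[\S4.3]{R}, the matrix $H_h=\wt Y_h^+(Y_h^+)^{-1}=\wt Y_h^-(Y_h^-)^{-1}$ has polynomial growth, so it is rational. Evaluation at $u=0$ gives $e^{2\pi iK_h}=e^{2\pi i\wt K_h}$. Hence $x^{\wt K_h}x^{-K_h}$ is a Laurent polynomial of bounded degree. The expansion of $H_h$ at infinity is the quotient of the two formal solutions, so its coefficients are holomorphic in $h$ on a fixed disc around $0$.

For some $d$, the degree of $H_h$ is less than $d$ for uncountably many $h$. The Hankel minors of size $d$ of each entry then vanish identically in $h$. By Kronecker's criterion the expansion is also rational at $h=0$, where it equals $\wt Y_0^+(Y_0^+)^{-1}$.
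\end{proof}

\section{Examples.}

\subsection{A Stokes multiplier which the monodromy does not see.}\label{erf}

Take
\[
B_h=B=\begin{pmatrix}x^{-3}&0\\ \mu x^{-2}&0\end{pmatrix},\qquad
Y_0^+=\begin{pmatrix}e^{-1/(2x^2)}&0\\-\mu\int_0^{1/x}e^{-t^2/2}dt&1\end{pmatrix}.
\]
The system is reduced and its monodromy is trivial, so $P_h\to I$ off the real axis. The solutions decaying as $x\to0^\pm$ are spanned by $Y_0^+\cdot(1,\pm\mu\sqrt{\pi/2})^t$. They differ by the Stokes multiplier $\mu\sqrt{2\pi}$.

The upper left entry of $Y_h^+$ is $y_h(x)=\prod_{k\ge1}(1-h(x+kh)^{-3})$. Let $z=h^{1/3}$ be the positive zero, and assume $z\notin h\ZZ$. The image of the residue of $P_h$ at $x=z$ is $\ker Y_h^+(z-h)$. This line is spanned by
\[
\Big(1,\ \mu h\sum_{k\ge0}\frac{y_h(z+kh)}{(z+kh)^2}\Big)^t .
\]
For $x\ge z$ we have $0\le y_h(x)\le e^{-1/(2(x+h)^2)}$. By dominated convergence, this vector tends to $(1,\mu\sqrt{\pi/2})^t$. So one residue of $P_h$ gives the multiplier.

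\subsection{Two aligned poles which cancel.}\label{cancel}

Let $b-a$ be real and nonzero. Choose $b_h\in a+h\ZZ$ tending to $b$, and put
\[
y_h(x)=\frac{\Gamma(\frac{x-a}h+\mu)\,\Gamma(\frac{x-b_h}h)}{\Gamma(\frac{x-a}h)\,\Gamma(\frac{x-b_h}h+\mu)},\qquad B_h=\frac{\Delta_hy_h}{y_h}.
\]
Then $B_h\to\frac\mu{x-a}-\frac\mu{x-b}$, whose local monodromies are $e^{\pm2\pi i\mu}$. Hypothesis (C) holds by Stirling's formula. But $y_h$ is rational with $y_h(\infty)=1$, so $P_h=1$ for every $h$.

\appendix
\section{On reduced systems.}

\subsection{Proof of Proposition~\ref{exist}.}

By the Turrittin--Levelt theorem \cite[Ch.~III]{Ma}, the formal connection at a pole is a direct sum of pieces
\[
\big(\CC((x^{1/p}))^m,\ d/dx-\lambda-R_0/x\big),
\]
with $\lambda$ scalar and $R_0$ constant. Take the lattice $\CC[[x^{1/p}]]^m$ in each piece. In the basis $x^{j/p}e_i$, $0\le j<p$, the matrix of the system is reduced. A change of basis of the lattice conjugates this matrix and adds an endomorphism $R_1$ of the lattice. Since $xR_1$ does not decrease $\nu$, the matrix stays reduced. At infinity take a logarithmic lattice with non-resonant residue. These lattices define a vector bundle $\mathcal V$ on $\PP^1$.

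Following Plemelj, we make $\mathcal V$ trivial at the cost of one simple pole. Let $e_1,\dots,e_n$ be a horizontal frame at an ordinary point $b$. Replacing it by $(x-b)^{d_i}e_i$, with $d_i\in\ZZ$, creates at most a simple pole. Start with all $d_i$ so negative that $H^1(\mathcal V(-\infty))=0$. If $\mathcal V(-\infty)$ has a nonzero section, it has one not vanishing at $b$, obtained by dividing by a power of $x-b$. Say its $i$-th coordinate is nonzero at $b$. Raising $d_i$ by one lowers both $h^0$ and the degree by one, so $H^1$ remains zero.

We end with $H^0=H^1=0$ for $\mathcal V(-\infty)$, which means that $\mathcal V$ is trivial. A global frame gives the required system.\qed

\subsection{Proof of Lemma~\ref{diagonal}.}

Put $s=1/\zeta$. The module $\CC^N[[s]]$ is a direct sum of submodules $\mathcal H_a$, stable under $T+sEC$, which reduce to the $V_a$ modulo $s$. It suffices to prove the following.

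\begin{quote}
$(*)$ Each $\mathcal H_a$ has a basis $(f)$, with rational weights $d_f\in[0,1)$, such that the matrix of $T+sEC$ in the basis $(s^{-d_f}f)$ is conjugate by a constant matrix to a diagonal matrix plus $O(s)$.
\end{quote}

Indeed, let $H(s)$ be the matrix of these bases, truncated modulo $s^2$. Let $D=\diag(d_f)$, let $\Omega$ be the constant matrix, and put $G=Hs^{-D}\Omega$. Conjugation by $s^{D}$ multiplies norms by at most $O(|s|^{-1})$. So the truncation costs $O(s)$, and $s(E_hC_h-EC)$ contributes $O(h)$. Also, $H^{-1}\Pi_aH$ is a constant diagonal matrix plus $O(s)$, so $T_h-T$ contributes $O(h)$. In the same way $G^{-1}s\,dG/ds=O(1)$, which is the bound on $G^{-1}G'$. We obtain $\Lambda$ by keeping the terms $s^e$ with $e<1$ in the diagonal matrix. Taking traces gives $\tr\Lambda=\tr T$.

If $T=a$ on $V_a$, then $(*)$ holds with zero weights. Otherwise the realization on $V_a$ is minimal, and we translate $a$ to $0$. Put $L=\CC[[x]]^n$ and $L_0=\{y\in L:By\in L\}$. Expanding the resolvent in powers of $s$, define
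\[
\Theta:L[[s]]\to\mathcal H_0,\qquad\Theta(y)=\Res_{x=0}\,(x-T-sEC)^{-1}Ey .
\]
This map carries multiplication by $x$ to $T+sEC$. It kills $(1-sB)L_0[[s]]$, because
\[
(x-T-sEC)^{-1}E(1-sB)=(x-T)^{-1}E.
\]
Modulo $s$, the polar part of $By$ is $C(x-T)^{-1}\Theta(y)$. By minimality, $\Theta$ modulo $s$ is therefore onto $V_0$ with kernel $L_0$. Successive approximation in $s$ gives
\[
\mathcal H_0\simeq L[[s]]\big/(1-sB)L_0[[s]] .
\]
The right side depends only on the pair $(L,B)$, and is additive in it.

In Definition~\ref{defred} we may assume that each $\lambda_i$ is zero or has a pole of order $\kappa_i>1$. Write $B$ in blocks $B_{ij}$, where the first block collects the summands of largest order $\kappa$. Then $B_{11}^{-1}$ raises $\nu$ by $\kappa$, while the other three blocks lower $\nu$ by less than $\kappa$. Hence iteration solves
\[
Z=(B_{21}+B_{22}Z-ZB_{12}Z)B_{11}^{-1},\qquad Z^*=B_{11}^{-1}(Z^*B_{21}Z^*+Z^*B_{22}-B_{12})
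\]
by maps which raise $\nu$. The matrix $\left(\begin{smallmatrix}I&Z^*\\Z&I\end{smallmatrix}\right)$ preserves $\nu$, and it conjugates $B$ to a direct sum of two reduced blocks. By induction we are left with two cases.

If $B=R/x$, then $xy=sRy$ in $\mathcal H_0$ for all $y\in L$. So $x=O(s)$, and $(*)$ holds with zero weights.

Suppose that all the $\lambda_i$ have the same order $\kappa>1$. Then $L_0=B^{-1}L$, and $\mathcal H_0$ is $L$ with $s$ acting as $B^{-1}$. Put $s_0=\bigoplus\lambda_i^{-1}$. Both $s$ and $s_0$ raise $\nu$ by $\kappa$, and $s-s_0$ raises it by at least $2\kappa-1$. Let $k_i=\kappa p_i$, and choose a uniformizer $\tau_i$ of $\CC[[x^{1/p_i}]]$ with $\tau_i^{k_i}=\lambda_i^{-1}$.

Take the elements $f=\tau_i^j$ of the $i$-th summand, for $0\le j<k_i$, with weights $d_f=j/k_i$. Since $s^mf$ and $s_0^mf$ have the same leading term, these elements form a $\CC[[s]]$-basis, and
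\begin{equation}\label{val}
\nu\Big(\sum c_f(s)f\Big)=\kappa\min_f\big(\operatorname{ord}_sc_f+d_f\big).
\end{equation}
Let $J_i$ be the $\CC[[s]]$-linear map with $\tau_i^j\mapsto\tau_i^{j+1}$ for $j<k_i-1$, and $\tau_i^{k_i-1}\mapsto s\cdot\tau_i^0$. The element $J_i^lf$ is obtained from $\tau_i^lf$ by replacing a power of $s_0$ with the same power of $s$. So their difference has valuation at least $\nu(\tau_i^lf)+\kappa-1$. Writing $x=g_i(\tau_i)$ as a power series, we get
\[
\nu\big(xf-g_i(J_i)f\big)\ge\nu(f)+1+(\kappa-1)=\nu(sf).
\]
By \eqref{val}, this means that $x=\bigoplus g_i(J_i)+O(s)$ in the basis $(s^{-d_f}f)$. In that basis, $J_i$ is $s^{1/k_i}$ times a cyclic permutation matrix, so a constant matrix diagonalizes it. This proves $(*)$.\qed

\begin{thebibliography}{99}\small
\bibitem{BJL} W.~Balser, W.~B.~Jurkat, D.~A.~Lutz, \emph{On the reduction of connection problems for differential equations with an irregular singular point to ones with only regular singularities, I}, SIAM J. Math. Anal. 12 (1981).
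\bibitem{BGK} H.~Bart, I.~Gohberg, M.~A.~Kaashoek, \emph{Minimal factorization of matrix and operator functions}, Birkh\"auser, 1979.
\bibitem{Bi} G.~D.~Birkhoff, \emph{The generalized Riemann problem for linear differential equations and the allied problems for linear difference and $q$-difference equations}, Proc. Amer. Acad. Arts Sci. 49 (1913).
\bibitem{Dr} T.~Dreyfus, \emph{Confluence of meromorphic solutions of $q$-difference equations}, arXiv:1307.7085.
\bibitem{DR} A.~Duval, J.~Roques, \emph{Familles fuchsiennes d'\'equations aux ($q$-)diff\'erences et confluence}, arXiv:0706.3627.
\bibitem{Gl} A.~Glutsyuk, \emph{Stokes operators via limit monodromy of generic perturbation}, J. Dynam. Control Systems 5 (1999).
\bibitem{Ha} J.~Harnad, \emph{Dual isomonodromic deformations and moment maps to loop algebras}, Comm. Math. Phys. 166 (1994).
\bibitem{Kl} M.~Klime\v{s}, \emph{Confluence of singularities in hypergeometric systems}, arXiv:1511.00834.
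\bibitem{K} I.~Krichever, \emph{Analytic theory of difference equations with rational and elliptic coefficients and the Riemann--Hilbert problem}, arXiv:math-ph/0407018.
\bibitem{LTX} J.~Lin, Q.~Tang, X.~Xu, \emph{Monodromy and isomonodromy for linear $q$-difference systems with coefficient matrix $Ax+B$}, arXiv:2608.29520.
\bibitem{Ma} B.~Malgrange, \emph{\'Equations diff\'erentielles \`a coefficients polynomiaux}, Progr. Math. 96, Birkh\"auser, 1991.
\bibitem{Mo} T.~Mochizuki, \emph{Stokes shells and Fourier transforms}, arXiv:1808.01037.
\bibitem{MTV} E.~Mukhin, V.~Tarasov, A.~Varchenko, \emph{Bispectral and $(\mathfrak{gl}_N,\mathfrak{gl}_M)$ dualities, discrete versus differential}, arXiv:math/0605172.
\bibitem{N} N.~E.~N\"orlund, \emph{Vorlesungen \"uber Differenzenrechnung}, Springer, 1924.
\bibitem{PS} M.~van der Put, M.~F.~Singer, \emph{Galois theory of difference equations}, Lecture Notes in Math. 1666, Springer, 1997.
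\bibitem{Ra} J.-P.~Ramis, \emph{Confluence et r\'esurgence}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 36 (1989).
\bibitem{R} J.~Roques, \emph{Classification rationnelle et confluence des syst\`emes aux diff\'erences singuliers r\'eguliers}, Ann. Inst. Fourier 56 (2006); section numbers refer to arXiv:math/0610596.
\bibitem{Sa} J.~Sauloy, \emph{Syst\`emes aux $q$-diff\'erences singuliers r\'eguliers: classification, matrice de connexion et monodromie}, Ann. Inst. Fourier 50 (2000).
\bibitem{Sc} R.~Sch\"afke, \emph{Confluence of several regular singular points into an irregular singular one}, J. Dynam. Control Systems 4 (1998).
\bibitem{Sh} Y.~Shamoto, \emph{Stokes structure of mild difference modules}, arXiv:2212.10753; \emph{Stokes structure of wild difference modules}, arXiv:2604.04449.
\end{thebibliography}

\end{document}
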